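# Tight Bounds on the Quotient of Cover Time and Broadcast Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far apart the cover time of a random walk and the runtime of randomized broadcast can be. Let $\mathcal R(G)$ be their quotient on a graph $G=(V,E)$ with $n$ vertices, minimum degree $\delta$ and maximum degree $\Delta$. We prove the following.

- Every graph satisfies $\mathcal R(G)=\Omega(\delta)$ and $\mathcal R(G)=O(\frac{|E|}{\delta}\log\frac{2n}{\delta})$. Hence for $\delta=\Omega(n)$, the cover time is within a constant factor of $n$ times the broadcast time.
- Among almost $d$-regular graphs, the minimum of $\mathcal R(G)$ has order $\sqrt{n\log n}+\frac{d\log n}{\log(2+d^2\log n/n)}$ and the maximum has order $n\log\frac{2n}{d}$, for every $d$. This closes a polynomial gap left by Elsässer and Sauerwald.
- In every graph, the expected broadcast time from $s$ to $v$ is $O(\sqrt{\mathsf C(s,v)\Delta/\delta})$, where $\mathsf C$ is the commute time, and this is optimal. For arbitrary degree ranges we find the minimum of $\mathcal R(G)$ up to logarithmic factors.

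## 1. Introduction

**Motivation.** Random walks and randomized broadcast are built from the same step, a call to a uniformly random neighbor. In the walk, only the vertex reached last makes a call. In the broadcast (or *push*) algorithm [12], all vertices reached so far do. Chandra et al. [6] suggested that the cover time should measure the performance of broadcast algorithms. The range of the quotient $\mathcal R(G)$ of the two times tells us how accurate this measure is.

**Related Work.** The study of $\mathcal R(G)$ is due to Elsässer and Sauerwald [10]. Using an inequality of Lyons, Pemantle and Peres [15], they proved $\mathcal R(G)=O(\frac{|E|}{\delta}\log n)$. They also showed $\mathcal R(G)=\Omega(\sqrt{n\log n}/\Delta)$ and, for $\Delta=O(\delta)$,
$$\mathcal R(G)=\Omega\Big(\frac1{\log n}\max\Big\{\sqrt{\frac n\delta},\ \frac{\delta^2}{n}\Big\}\Big).$$
Their almost regular examples have quotient $O(\sqrt n\log^2n)$ for $\delta\le\sqrt n$ and $O(\delta\log n)$ for larger $\delta$. This leaves a gap of more than $n^{2/5}$ at $\delta=n^{3/5}$. We know of no later improvement.

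Ding, Lee and Peres [8] have since characterized the cover time by the Gaussian free field and shown that the blanket time has the same order. The argument of [10] for dense graphs uses the blanket time, but inserting the new estimate does not improve the bound above. Barlow et al. [4] bounded cover times by nets in the resistance metric, and Alev et al. [2] studied clustering in that metric. Cooper, Frieze and Pegden [7] approximated the cover time of dense graphs. Comparisons between synchronous rumor spreading and its continuous-time version appear in [1, 3, 10].

**Our Results.** The first theorem needs no assumption on the degrees.

**Theorem 1.1.** *Every connected graph satisfies*
$$\mathcal R(G)=\Omega(\delta)\qquad\text{and}\qquad \mathcal R(G)=O\Big(\frac{|E|}{\delta}\log\frac{2n}{\delta}\Big).$$
*In particular, $\mathcal R(G)=\Theta(n)$ whenever $\delta=\Omega(n)$.*

Let $\mathcal G(n,d,D)$ be the class of connected $n$-vertex graphs with all degrees in $[d,D]$. Our main result gives both extremes for almost regular graphs.

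**Theorem 1.2.** *Fix $\kappa\ge9$. For all $1\le d<n$, with constants depending only on $\kappa$,*
$$\min_{G\in\mathcal G(n,d,\kappa d)}\mathcal R(G)=\Theta\Big(\sqrt{n\log n}+\frac{d\log n}{\log(2+d^2\log n/n)}\Big),\qquad
\max_{G\in\mathcal G(n,d,\kappa d)}\mathcal R(G)=\Theta\Big(n\log\frac{2n}{d}\Big).$$

The condition $\kappa\ge9$ is needed only for the examples. The table compares the orders of the bounds on the minimum.

| degree $d$ | lower bound in [10] | examples in [10] | true order |
|---|---|---|---|
| $O(1)$ | $\sqrt{n\log n}$ | $\sqrt n\log^2n$ | $\sqrt{n\log n}$ |
| $n^{1/2}$ | $n^{1/4}/\log n$ | $\sqrt n\log n$ | $\sqrt n\log n/\log\log n$ |
| $n^{3/5}$ | $n^{1/5}/\log n$ | $n^{3/5}\log n$ | $n^{3/5}$ |
| $\Theta(n)$ | $n/\log n$ | $n$ | $n$ |

The third theorem treats wider degree ranges, at the price of logarithmic factors. It shows that irregularity does not lower the minimum polynomially until the maximum degree exceeds $d^2$.

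**Theorem 1.3.** *Let $16d\le D\le n$ and $\Gamma=d+\min\{\sqrt n,\ d\sqrt{n/D}\}$. The minimum of $\mathcal R(G)$ over $\mathcal G(n,d,D)$ is $\Omega(\Gamma/\log^{3/2}n)$ and $O(\Gamma\log n)$.*

The main idea is to use the arrival time of the rumor as a test function in the Dirichlet principle. On almost regular graphs its expected energy is only $O(|E|)$, although crossing a prescribed edge takes about $\delta$ rounds.

## 2. Notations, Definitions and Preliminaries

Graphs are simple and connected, with $n\ge2$. Logarithms are natural, $y_+=\max\{y,0\}$, and $N(v)$ is the neighborhood of $v$. For an edge $e=\{u,v\}$ and $f:V\to\mathbb R$, put
$$\deg(e)=\max\{\deg(u),\deg(v)\},\qquad \nabla_ef=|f(u)-f(v)|,\qquad \mathcal E(f)=\sum_{e}(\nabla_ef)^2 .$$

**Resistance and Cover Time.** We write $\mathsf{COV}$ for the expected cover time from a worst starting vertex, $\mathsf R(u,v)$ for the effective resistance, and $\mathsf R_{\max}$ for its maximum. The commute time is $\mathsf C(u,v)=2|E|\,\mathsf R(u,v)$ [6]. This identity, Feige's lower bound [11] and the Dirichlet principle [16] give, respectively,
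$$|E|\,\mathsf R_{\max}\le\mathsf{COV},\qquad \mathsf{COV}=\Omega(n\log n),\qquad (f(u)-f(v))^2\le\mathsf R(u,v)\,\mathcal E(f).\tag{1}$$

**Gaussian Free Field.** Fix a vertex $o$. The free field $\eta$ has $\eta_o=0$ and density proportional to $e^{-\mathcal E(\eta)/2}$. It satisfies $\mathbf E(\eta_u-\eta_v)^2=\mathsf R(u,v)$.

**Theorem 2.1 ([8]).** $\mathsf{COV}=\Theta\big(|E|\,(\mathbf E\max_v\eta_v)^2\big)$.

We use three standard facts on centered Gaussian vectors.

- The expected maximum of $k$ coordinates of variance at most $\sigma^2$ is at most $\sigma\sqrt{2\log k}$.
- It is $\Omega(\sigma\sqrt{\log k})$ if all pairwise differences have variance at least $\sigma^2$ (Sudakov).
- It does not decrease when the variances of all pairwise differences increase (Sudakov–Fernique).

**Randomized Broadcast.** Initially only $s$ is informed. In each round, each informed vertex calls and informs a uniformly random neighbor. Let $\mathsf{RBA}(s,v)$ be the round in which $v$ is first informed, and set
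$$\mathsf B=\max_s\mathbf E\max_v\mathsf{RBA}(s,v),\qquad \mathcal R(G)=\mathsf{COV}/\mathsf B .$$
The informed set at most doubles in a round, so $\mathsf B\ge\log_2n$.

**Theorem 2.2 ([10]).** *For all $s,v$, $\ \mathsf R(s,v)\le\frac2\delta\,\mathbf E\,\mathsf{RBA}(s,v)$.*

## 3. Upper Bound on $\mathcal R(G)$ and Its Tightness

### 3.1 Upper Bound on $\mathcal R(G)$

We first show that the resistance metric has a small net. The proof is a Gaussian version of Foster's identity.

**Lemma 3.1.** *If $\mathsf R(u,v)\ge8/\delta$ for all distinct $u,v$ in a nonempty set $S$, then $|S|<2n/\delta$.*

*Proof.* Modulo constants, $\eta$ is a standard Gaussian vector for the inner product defined by $\mathcal E$. The harmonic extension $\tilde\eta$ of $\eta|_S$ is its orthogonal projection onto a subspace of dimension $|S|-1$. Hence $\mathbf E\,\mathcal E(\tilde\eta)=|S|-1$. With $k_x=|N(x)\cap S|$,
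$$\mathcal E(\tilde\eta)\ge\frac12\sum_x\sum_{u\in N(x)\cap S}(\tilde\eta_x-\eta_u)^2\ge\frac12\sum_{x:\,k_x\ge1}\frac1{k_x}\sum_{\{u,v\}\subseteq N(x)\cap S}(\eta_u-\eta_v)^2 .$$
Taking expectations gives $|S|-1\ge\frac2\delta\sum_x(k_x-1)\ge2|S|-2n/\delta$. ∎

**Theorem 3.2.** *Every graph satisfies $\mathcal R(G)=O(\frac{|E|}\delta\log\frac{2n}\delta)$.*

*Proof.* Take a maximal set $S$ as in Lemma 3.1. Every vertex is within resistance $8/\delta$ of a vertex of $S$, so
$$\mathbf E\max_v\eta_v\le\sqrt{2\mathsf R_{\max}\log(2n/\delta)}+\sqrt{16\log n/\delta}.$$
Now use $\mathsf R_{\max}\le2\mathsf B/\delta$, $\log n\le\mathsf B$ and Theorem 2.1. ∎

### 3.2 Tightness

**Proposition 3.3.** *For $1\le d<n$, some $G\in\mathcal G(n,d,8d)$ has $\mathcal R(G)=\Omega(n\log\frac{2n}d)$.*

*Proof.* Let $m=\lfloor n/(d+1)\rfloor$. If $m\le2$, take $K_n$, which has $\mathsf B=O(\log n)$ [12]. Otherwise let $H\ge1$ be maximal with $2^{H+1}-1\le m$, so that $H=\Theta(\log\frac{2n}d)$. Split the vertices into $2^{H+1}-1$ cliques with sizes in $[d+1,3(d+1)]$. Choose one *port* in each clique, and join the ports by a complete binary tree of height $H$.

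Choose one leaf below each port of depth $\lceil H/2\rceil$. These leaves have pairwise resistance at least $H$. Sudakov's inequality and Theorem 2.1 give $\mathsf{COV}=\Omega(ndH^2)$.

The time to inform any given port is at most a sum of $2H+1$ independent geometric variables of mean at most $8d$. An exponential moment bound and a union bound show that all ports are informed in expected time $O(dH)$. A partly informed clique has at least $d$ edges from informed to uninformed vertices, so it gains an informed vertex with probability at least $1-e^{-1/8}$ per round. Its completion time therefore has an exponential tail on the scale $O(d)$, and the slowest clique needs $O(dH)$ further rounds in expectation. Thus $\mathsf B=O(dH)$. ∎

## 4. Lower Bounds on $\mathcal R(G)$

### 4.1 Reduction to First-Passage Percolation

Replace each edge by two arcs. Give each arc $(u,v)$ an independent exponential weight $w_{uv}$ of mean $\deg(u)$. Let $\mathsf D(u,v)$ be the directed distance for the lengths $\lceil w_{uv}\rceil$. The rounding makes the following comparison possible.

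**Lemma 4.1.** *For all $s,v$,*
$$\mathbf E\,\mathsf{RBA}(s,v)\le3\,\mathbf E\,\mathsf D(s,v),\qquad \mathbf E\max_v\mathsf{RBA}(s,v)\le3\,\mathbf E\max_v\mathsf D(s,v)+\log n .$$

*Proof.* Realize $w_{uv}$ as the first point of a Poisson process of rate $1/\deg(u)$ on the arc $(u,v)$. The points on the arcs leaving $u$, read in order, name independent uniform neighbors. Use these as the successive calls of $u$.

Fix $v$ and an order of the simple paths from $s$ to $v$. Let $A_P$ be the event that $P$ is the first shortest path, and let $\ell(P)$ be the length of $P$. Condition on the processes on the arcs of $P$. Then $\mathsf{RBA}(s,v)\le|P|+Z$, where $Z$ counts, over all arcs $(x,y)$ of $P$, the points before time $w_{xy}$ on the other arcs leaving $x$.

The variable $Z$ is Poisson with mean at most $\ell(P)$. As functions of the remaining points, $Z$ is increasing and $\mathbf 1_{A_P}$ is decreasing. By Harris' inequality, under the conditioning,
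$$\mathbf E\big[e^{|P|+Z-3\ell(P)}\mathbf 1_{A_P}\big]\le e^{|P|+(e-1)\ell(P)-3\ell(P)}\Pr[A_P]\le\Pr[A_P].$$
Removing the conditioning and summing over $P$ gives $\mathbf E\exp(\mathsf{RBA}(s,v)-3\mathsf D(s,v))\le1$. Both claims follow by Jensen's inequality, the second after summing over $v$. ∎

Next we split off a symmetric part of the weights. Let $\xi_e$, $e\in E$, be independent exponentials of mean 1. Let $\mathsf U$ be the metric on $V$ given by the edge lengths $\lceil2\deg(e)\xi_e\rceil$. For $e=\{u,v\}$ we may take
$$w_{uv}=\min\{2\deg(e)\xi_e,\ w'_{uv}\},$$
where the $w'_{uv}$ are further independent exponentials of rate $\frac1{\deg(u)}-\frac1{2\deg(e)}\ge\frac1{2\Delta}$.

This makes opposite arcs dependent. However, Dijkstra's algorithm inspects only one arc of each edge. So for fixed $s$, neither the law of $\mathsf D(s,\cdot)$ nor that of $\mathsf D(\cdot,s)$ changes. In this realization both functions are 1-Lipschitz with respect to $\mathsf U$.

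Let $\mathcal N(k)$ be the least number of parts in a partition of $V$ into sets of $\mathsf U$-diameter at most $k$. The next lemma, which is close in spirit to the sampling lemma of [13], charges large gradients to these parts.

**Lemma 4.2.** *Let $f=\mathsf D(s,\cdot)$ or $f=\mathsf D(\cdot,s)$. For all $k\ge0$,*
$$\mathbf E\sum_e(\nabla_ef-k-1)_+\le2\Delta\,\mathbf E\,\mathcal N(k),\qquad \mathbf E\sum_e(\nabla_ef-k-1)_+^2\le8\Delta^2\,\mathbf E\,\mathcal N(k).$$

*Proof.* We treat $\mathsf D(s,\cdot)$; for the other case, reverse all arcs. Condition on $\xi$ and fix an optimal partition. For a part $W$, let $\tau=\min_Wf$ and
$$X_W=\sum_{(u,v)}(\tau-1-f(u))_+ ,$$
where the sum is over the arcs entering $W$. Suppose an arc $(u,v)$ with $v\in W$ has $f(v)-f(u)>k+1$. Then $u\notin W$ and $f(v)-f(u)-k-1\le\tau-1-f(u)$. So the two sums in the lemma are at most $\sum_WX_W$ and $\sum_WX_W^2$. It suffices to show that $X_W$ is stochastically dominated by an exponential of mean $2\Delta$.

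If $s\in W$, then $X_W=0$. Otherwise, condition on everything except the weights $w'$ of the arcs entering $W$. Let $f_0$ be the distance from $s$ in $G-W$, possibly infinite. With minimum and sum over the arcs entering $W$, put
$$\sigma=\min_{(u,v)}\big(f_0(u)+w'_{uv}\big),\qquad F(t)=\sum_{(u,v)}(t-f_0(u))_+ .$$
We have $\tau\le\sigma+1$, and $f(u)=f_0(u)$ whenever $f(u)<\tau$. Hence $X_W\le F(\sigma)$. Finally, $\Pr[\sigma>t]\le e^{-F(t)/(2\Delta)}$ for all $t$, which gives $\Pr[F(\sigma)>y]\le e^{-y/(2\Delta)}$. ∎

### 4.2 Dense Graphs

The following theorem holds for all graphs and is strongest for dense ones. Together with Theorem 3.2 it proves Theorem 1.1.

**Theorem 4.3.** *Every graph satisfies $\mathsf B=O\big(\frac{n\log n}\delta+\frac n{|E|}\mathsf{COV}\big)$, and hence $\mathcal R(G)=\Omega(\delta)$.*

As in [10], we split $V$ into classes that are traversed quickly, and use the cover time to connect them. Our classes are random, and their maximum degrees sum to at most $2n$. We need three lemmas.

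Let $\mathsf U_1$ be the metric with edge lengths $\lceil\delta\xi_e\rceil$. It is related to $\mathsf U$ by
$$\lceil2\deg(e)\xi_e\rceil\le\frac{3\deg(e)}\delta\,\lceil\delta\xi_e\rceil .\tag{2}$$
Put $\rho=\lceil200\log n\rceil$.

**Lemma 4.4.**

(a) *For all $k\ge0$, $\ \mathbf E\,\mathcal N(k)\le2n/\delta+3ne^{-k\delta/(1000\Delta)}$.*

(b) *With probability at least $1-n^{-2}$, every vertex $v$ has at least $\deg(v)/2$ vertices within $\mathsf U_1$-distance $5\rho$.*

*Proof.* Write $\xi_e=2\min\{\xi'_e,\xi''_e\}$ with independent exponentials of mean 1. Let $A_t=A_t(v)$ be the ball of integer radius $t$ about $v$ for the lengths $\lceil2\delta\xi'_e\rceil$, which dominate those of $\mathsf U_1$.

Condition on $A_0,\dots,A_t$ and suppose $a=|A_t|\le\delta/2$. At least $a\delta/2$ edges leave $A_t$. An outside vertex with $j$ neighbors in $A_t$ joins $A_{t+1}$ with probability $1-e^{-j/(2\delta)}\ge j/(4\delta)$, independently of the others. So the number $Z$ of new vertices has mean at least $a/8$, and
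$$\mathbf Ee^{-Z/a}\le\exp\big(-(1-e^{-1/a})a/8\big)\le e^{-1/16}.$$
Since $\frac1{1+y}\le\frac{1+e^{-y}}2$ for $y\ge0$, we get $\mathbf E\frac a{a+Z}\le e^{-1/40}$. By induction, $\mathbf E\big[|A_t|^{-1}\mathbf 1_{|A_t|\le\delta/2}\big]\le e^{-t/40}$. Therefore
$$\Pr[|A_t|\le b]\le b\,e^{-t/40}\qquad(0<b\le\delta/2).\tag{3}$$

Select a maximal family of disjoint balls $A_t(x)$. Extend them to a partition into *cells*, by assigning each remaining vertex $v$ to a selected ball that meets $A_t(v)$. Each cell has $\mathsf U_1$-diameter at most $4t$, and so $\mathsf U$-diameter at most $12t\Delta/\delta$.

(a) By (3), the expected number of cells is at most $n/b+nbe^{-t/40}$. Take $b=\min\{\delta/2,e^{t/80}\}$ and $t=\lfloor k\delta/(12\Delta)\rfloor$.

(b) Take $t=\rho$. By (3), all cells have more than $\delta/2$ vertices, except with probability at most $n^{-3}/2$. Condition on such a $\xi'$ and fix $v$. Call a cell *hit* if some edge $e$ from $v$ into it has $2\delta\xi''_e\le\rho$. The cells $W$ are hit independently, with probabilities $1-e^{-x_W}$, where $x_W=\rho|N(v)\cap W|/(2\delta)$.

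Let $Y$ count the hit cells, and let $Q$ count the neighbors of $v$ in the other cells. Then
$$\mathbf E\exp\Big(\frac{\rho Q}{4\delta}-Y\Big)=\prod_W\Big(e^{-x_W/2}+\frac{1-e^{-x_W}}e\Big)\le1 ,$$
because $1-e^{-x}\le2(1-e^{-x/2})$. So $Y\ge\frac{\rho Q}{4\delta}-\frac\rho{16}$, except with probability $e^{-\rho/16}\le n^{-12}$.

If $Q\ge\deg(v)/2$, this gives $Y\ge\deg(v)/\delta$, and the hit cells contain at least $\deg(v)/2$ vertices. If $Q<\deg(v)/2$, they contain that many neighbors of $v$. All hit cells lie within $\mathsf U_1$-distance $5\rho$ of $v$. A union bound over $v$ finishes the proof. ∎

Let $\xi^*$ be the least $t$ such that the edges with $\xi_e\le t$ form a connected spanning subgraph. We bound it by the coupling between the free field and percolation found in Lupu [14] and Duminil-Copin et al. [9].

**Lemma 4.5.** *There is $t_0=O(\mathsf{COV}/|E|)$ such that $\Pr[\xi^*>jt_0]\le2^{-j}$ for all integers $j\ge1$.*

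*Proof.* Let $\eta$ be independent of $\xi$. Put $\lambda=16\,\mathbf E\max_v\eta_v$ and $\phi=\eta+\lambda$. By symmetry and Markov's inequality, $\Pr[\max_v|\eta_v|\ge\lambda]\le1/8$. Declare $e=\{u,v\}$ open if $\xi_e\le2\phi_u\phi_v$.

Given $|\phi|$, the signs of $\phi$ form an Ising model with couplings $|\phi_u\phi_v|$ and a plus sign at $o$. The open edges form its Edwards–Sokal configuration. Thus, given $|\phi|$ and the open edges, each open component not containing $o$ has a uniform sign. It follows that
$$\Pr[\text{the open graph is disconnected}]\le2\Pr[\min_v\phi_v<0]\le1/4 .$$
If $\max_v|\eta_v|<\lambda$, all open edges have $\xi_e\le t_0:=8\lambda^2$. So $\Pr[\xi^*>t_0]\le3/8$, and Theorem 2.1 bounds $t_0$. For general $j$, view $\xi_e$ as the first point of a Poisson process, and use $j$ disjoint intervals of length $t_0$ as independent trials. ∎

**Lemma 4.6.** *Let $\Lambda=245\rho/\delta+4\xi^*$. On the event of Lemma 4.4(b), the $\mathsf U$-diameter of $V$ is at most $2n\Lambda$, and $\mathcal N(3k)\le1+2n\Lambda/k$ for all $k\ge\Delta\Lambda$.*

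*Proof.* Put $\alpha=5\rho/\delta$. We claim that each $v$ has a number $D_v\in[\deg(v),\Delta]$ such that the $\mathsf U$-ball $B_v$ of radius $12\alpha D_v$ about $v$ contains at least $D_v/2$ vertices.

Start with $v_0=v$. If the $\mathsf U_1$-ball of radius $5\rho$ about $v_i$ contains a vertex of degree greater than $2\deg(v_i)$, let $v_{i+1}$ be a nearest one. It has the largest degree on a $\mathsf U_1$-shortest path from $v_i$, so (2) gives $\mathsf U(v_i,v_{i+1})\le3\alpha\deg(v_{i+1})$. The sequence stops at some $v_j$, and we put $D_v=\deg(v_j)$. Summing a geometric series gives $\mathsf U(v,v_j)\le6\alpha D_v$. All degrees in the last $\mathsf U_1$-ball are at most $2D_v$, so that ball lies within $\mathsf U$-distance $6\alpha D_v$ of $v_j$. This proves the claim.

Scan the vertices in order of nonincreasing $D_v$. Select $v$ if $B_v$ is disjoint from the balls of all vertices selected so far. Otherwise, assign $v$ to the class of a selected $x$ with $B_x\cap B_v\ne\emptyset$. The class of $x$, which includes $x$, has degrees at most $D_x$ and $\mathsf U$-diameter at most $48\alpha D_x$. The selected balls are disjoint, so $\sum_xD_x\le2n$.

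Join the classes into a tree by edges with $\xi_e\le\xi^*$. Such an edge between the classes of $x$ and $y$ has length at most $1+2(D_x+D_y)\xi^*$. Give the class of $x$ the weight $D_x\Lambda=D_x(49\alpha+4\xi^*)$. Then the $\mathsf U$-distance between two vertices is at most the total weight of the tree path between their classes. The whole tree has weight at most $2n\Lambda$, which proves the first statement.

For the second, root the tree and repeatedly cut off the subtree of a lowest node whose subtree has weight at least $k$. This leaves at most $1+2n\Lambda/k$ pieces. Every path within a piece has weight at most $2k+\Delta\Lambda\le3k$. ∎

*Proof of Theorem 4.3.* By Lemma 4.1, it suffices to bound the expected $\mathsf U$-diameter. The event of Lemma 4.4(b) contributes at most
$$2n\,\mathbf E\Lambda=O\Big(\frac{n\log n}\delta+\frac n{|E|}\mathsf{COV}\Big).$$
The diameter never exceeds $n(1+2\Delta\xi^*)$. By Cauchy–Schwarz and Lemma 4.5, the complementary event contributes $O(1+nt_0)$. Finally, (1) and $|E|\ge n\delta/2$ give $\mathsf B=O(\mathsf{COV}/\delta)$. ∎

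We record one more consequence. Put $\beta=\mathsf{COV}/\delta$. Then $\mathbf E\Lambda=O(\beta/n)$, and $\Lambda=O(\beta\log n/n)$ with probability at least $1-1/n$. Since $\mathcal N(k)\le n$ always, Lemma 4.6 gives
$$\mathbf E\,\mathcal N(k)=O(1+\beta/k)\qquad\text{for all }k\ge k^*:=C_0\,\beta\Delta\log n/n .\tag{4}$$
Here $C_0$ is an absolute constant, chosen large enough that also $k^*\ge1$.

### 4.3 Sparse Graphs

In this subsection $\Delta\le\kappa\delta$, and constants may depend on $\kappa$. Fix $s$, let $f=\mathsf D(s,\cdot)$, and put $\Psi(k)=\mathbf E\sum_e(\nabla_ef-k)_+$. Lemmas 4.2 and 4.4(a) give a constant $c>0$ with
$$\Psi(k)=O(n+n\delta e^{-ck})\qquad(k\ge0).\tag{5}$$
For $k<1$ we used $\Psi(k)\le|E|+\Psi(1)$.

**Theorem 4.7.** *If $\Delta=O(\delta)$, then $\mathsf B=O(\sqrt{\mathsf{COV}})$, and hence $\mathcal R(G)=\Omega(\sqrt{n\log n})$.*

*Proof.* For $y,K\ge0$ we have $y^2=2\int_0^K(y-k)_+\,dk+(y-K)_+^2$. Take $K=\delta+1$. By (5) and Lemmas 4.2 and 4.4(a),
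$$\mathbf E\,\mathcal E(f)\le2\int_0^{\delta+1}\Psi(k)\,dk+8\Delta^2\,\mathbf E\,\mathcal N(\delta)=O(n\delta).$$
By (1), $\mathbf E(\max f)^2\le\mathsf R_{\max}\,\mathbf E\,\mathcal E(f)=O(\mathsf{COV})$. Apply Lemma 4.1. ∎

Theorems 4.3 and 4.7 can still lose a factor of almost $\sqrt{\log n}$ when $\delta=n^{1/2+o(1)}$. To recover it, we refine the Dirichlet principle by removing the times around which many vertices are informed.

**Lemma 4.8.** *For every graph, every $f:V\to\mathbb R$ and all $0<r\le K$,*
$$\max f-\min f\le\frac{8rn}\delta+\Big(2\mathsf R_{\max}\sum_{e:\,\nabla_ef>r}\min\{\nabla_ef,K\}^2\Big)^{1/2}+\mathsf R_{\max}\sum_e(\nabla_ef-K)_+ .$$

*Proof.* Call $t\in\mathbb R$ *busy* if at least $\delta/2$ vertices $v$ satisfy $|f(v)-t|\le2r$. The busy points have measure at most $8rn/\delta$. Let $g(v)$ be the measure of the non-busy points in $[\min f,f(v)]$. Then $\nabla_eg\le\nabla_ef$.

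Call $e$ *long* if $\nabla_ef>r$, and *short* otherwise. Suppose a short edge has $\nabla_eg>0$. For each endpoint $u$, there is a non-busy point within $r$ of $f(u)$. So fewer than $\delta/2$ edges at $u$ are short, and $u$ has more long edges than short ones. By double counting, there are at most as many short edges with $\nabla_eg>0$ as there are long edges. Hence
$$\sum_e\min\{\nabla_eg,K\}^2\le2\sum_{e\text{ long}}\min\{\nabla_ef,K\}^2 .$$

Let $\theta$ be the unit current flow between a minimizer and a maximizer of $f$. Its energy $\sum_e\theta_e^2$ is at most $\mathsf R_{\max}$. Also $|\theta_e|\le\mathsf R_{\max}$, by the maximum principle for the voltage. Summation by parts gives
$$\max f-\min f-\frac{8rn}\delta\le\max g-\min g\le\sum_e|\theta_e|\,\nabla_eg .$$
Write $\nabla_eg=\min\{\nabla_eg,K\}+(\nabla_eg-K)_+$. Use Cauchy–Schwarz for the first part and $|\theta_e|\le\mathsf R_{\max}$ for the second. ∎

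**Theorem 4.9.** *If $\Delta=O(\delta)$, then $\mathcal R(G)=\Omega(\delta\log n/r_0)$, where $r_0=\log(2+\delta^2\log n/n)$.*

*Proof.* If $\delta>n/\log^3n$, then $r_0=\Omega(\log n)$ and Theorem 4.3 applies. So assume $\delta\le n/\log^3n$. Write $\mathsf{COV}=xn\log n$. By (1), $x=\Omega(1)$ and $\mathsf R_{\max}\le2x\log n/\delta$. We must show $\mathsf B=O(xr_0n/\delta)$.

Apply Lemma 4.8 to $f=\mathsf D(s,\cdot)$, with $r=2r_0/c$ and $K=\max\{2k^*,r\}=\Theta(x\log^2n)$. For $y>r$ we have $\min\{y,K\}^2\le8\int_{r/2}^K(y-k)_+\,dk$. By Jensen's inequality,
$$\mathbf E\max f\le\frac{8rn}\delta+4\Big(\mathsf R_{\max}\int_{r/2}^K\Psi(k)\,dk\Big)^{1/2}+\mathsf R_{\max}\Psi(K).$$
By (5) and $e^{-r_0}\le n/(\delta^2\log n)$, the quantity under the square root is
$$O\Big(\frac{x\log n}\delta\big(nK+n\delta e^{-r_0}\big)\Big)=O\Big(\frac{x^2n\log^3n}\delta+\frac{xn^2}{\delta^2}\Big)=O\Big(\frac{x^2n^2}{\delta^2}\Big).$$
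Lemma 4.2 and (4) give $\Psi(K)=O(\delta+\mathsf{COV}/K)=O(n/\log n)$, so the last term is also $O(xn/\delta)$. Lemma 4.1 completes the proof, since $\log n=O(n/\delta)$. ∎

### 4.4 Irregular Graphs

Without regularity, $\mathsf D(s,\cdot)$ can have very large energy, as the star shows. We therefore fix a target $z$ and use the deterministic function $h(u)=\mathbf E\,\mathsf D(u,z)$. Put $\psi(t)=\sum_e(\nabla_eh-t)_+$. The triangle inequality gives $\nabla_eh\le\Delta+1$, so
$$\mathcal E(h)=2\int_0^{\Delta+1}\psi(t)\,dt .\tag{6}$$

By memorylessness, the sets $\{v:\mathsf D(u,v)\le t\}$ evolve as a broadcast from $u$ in which each informed vertex makes a Poisson(1) number of uniform calls per round. Suppose a random set $S$ is informed at a stopping time $\tau$ of this process. Restarting from the best informed vertex gives
$$h(u)\le\mathbf E\tau+\mathbf E\min_Sh .\tag{7}$$

**Lemma 4.10.** *For every graph and all $t\ge0$, $\ \psi(t)=O\big(|E|\,(\delta^{-1}+(1+t)^{-2})\big)$.*

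*Proof.* Fix an integer $k\ge1$ and let $b=\lceil\min\{\delta/4,k^2\}\rceil$. Take a tree with $b$ nodes, maximum degree at most 3 and diameter $O(\log2b)$. Let $(X_a)$ be the stationary random walk on $G$ indexed by this tree [5]. That is, the root is placed according to $\pi(x)=\deg(x)/(2|E|)$, and each child is placed independently at a uniform neighbor of its parent's position. By reversibility, the law does not depend on which node is the root.

Let $S$ be the set of positions. Obtain $S^+$ by letting each vertex of $S$ make Poisson($k$) further calls and adding the vertices called. Put $\mu=\min_Sh$ and $\mu^+=\min_{S^+}h$. We first show that, for an absolute constant $C_1$, every node $a$ and every vertex $x$,
$$\mathbf E[h(x)-\mu^+\mid X_a=x]\le C_1k .\tag{8}$$

Root the tree at $a$ and start the Poisson broadcast at $x$. Generate the walk level by level, using a fresh call of the parent's position to place each child. Let $M$ be the largest number of nodes that share a position. Any $j+1$ given nodes coincide with probability at most $\delta^{-j}$. So $\Pr[M>j]\le b(b-1)^j\delta^{-j}\le b4^{-j}$, and $\mathbf EM=O(\log2b)$.

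For each level, at most $b$ vertices need at most $3M$ calls each. The numbers of calls are independent of their targets. Given the walk, a level thus takes $O(M+\log2b)$ rounds in expectation. So $S$ is informed after $O(\log^22b)=O(k)$ expected rounds, and $k$ more rounds generate $S^+$. Now (8) follows from (7). In particular, $\mathbf E[\mu-\mu^+]\le C_1k$.

Next, condition on the walk and put
$$\nu(t)=\sum_{x\in S}\frac k{\deg(x)}\,\big|\{y\in N(x):h(y)\le t\}\big| .$$
For $t<\mu$, the event $\mu^+>t$ has probability $e^{-\nu(t)}$. Therefore, under the conditioning,
$$\mathbf E\sum_{x\in S}\frac k{\deg(x)}\sum_{y\in N(x)}(\mu^+-h(y))_+=\int_0^\mu\nu(t)e^{-\nu(t)}dt\le\int_0^\mu\big(1-e^{-\nu(t)}\big)dt=\mathbf E[\mu-\mu^+].$$

Remove the conditioning, and keep on the left only the positions occupied by exactly one node. Given $X_a=x$, another node occupies $x$ with probability at most $(b-1)/\delta\le1/4$. Since $h(x)\ge\mu^+$, (8) and Markov's inequality show that $\mu^+<h(x)-2C_1k$ with probability at most $1/2$. With probability at least $1/4$, neither happens. Summing over the $b$ nodes gives
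$$\frac{bk}4\sum_x\frac{\pi(x)}{\deg(x)}\sum_{y\in N(x)}\big(h(x)-h(y)-2C_1k\big)_+\le C_1k .$$
This says $\psi(2C_1k)\le8C_1|E|/b$. The lemma follows, because $\psi$ is nonincreasing and $\psi(0)\le2C_1|E|+\psi(2C_1)$. ∎

**Theorem 4.11.** *In every graph and for all $s,z$,*
$$\mathbf E\,\mathsf{RBA}(s,z)=O\Big(\sqrt{\tfrac\Delta\delta\,\mathsf C(s,z)}\Big),\qquad\text{and}\qquad\mathcal R(G)=\Omega\Big(\frac{\min\{\sqrt n,\ \delta\sqrt{n/\Delta}\}}{\log^{3/2}n}\Big).$$

*Proof.* By (6) and Lemma 4.10, $\mathcal E(h)=O(|E|\Delta/\delta)$. The first bound follows from $h(s)^2\le\mathsf R(s,z)\,\mathcal E(h)$ and Lemma 4.1.

For the second, let $h^*=\max h$, so that $\psi(t)=0$ for $t\ge h^*$. For $t\ge2k^*$, Jensen's inequality, Lemma 4.2 and (4) give $\psi(t)=O(\Delta+\Delta\beta/t)$. Using Lemma 4.10 for smaller $t$, we obtain from (6)
$$\mathcal E(h)=O\big(|E|+|E|k^*/\delta+\Delta h^*+\Delta\beta\log n\big).$$
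Multiply by $\mathsf R_{\max}\le\mathsf{COV}/|E|\le2\beta/n$ to get
$$(h^*)^2=O\Big(\mathsf{COV}+\frac{\beta^2\Delta\log n}n+\frac{\beta\Delta}n\,h^*\Big).$$
As $\Delta\le n$, it follows that $h^*=O\big(\sqrt{\mathsf{COV}}+\beta\sqrt{\Delta\log n/n}\big)$ for every target $z$. Markov's inequality, restarting and a union bound give $\mathsf B=O(\log n\cdot\max_{s,z}\mathbf E\,\mathsf{RBA}(s,z))$. Lemma 4.1, (1) and $\beta=\mathsf{COV}/\delta$ now yield the claim. ∎

### 4.5 Discussion

It remains to show that the lower bounds are attained. Two simple examples come first.

For $\delta\le n/2$, the graph $K_{\delta,n-\delta}$ has $\mathsf{COV}=O(n\log n)$. At most $\delta$ uniform calls per round reach its larger side, so coupon collecting gives $\mathsf B=\Omega(\frac n\delta\log n)$. Thus Theorem 4.3 is optimal in terms of $n$ and $\delta$.

For $\Delta>\delta$, join two copies of $K_{\delta,\Delta-1}$ by an edge $\{s,z\}$ between vertices of degree $\Delta-1$. Then $\mathbf E\,\mathsf{RBA}(s,z)=\Delta$ and $\mathsf C(s,z)=O(\delta\Delta)$. So the factor $\Delta/\delta$ in Theorem 4.11 is optimal.

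For the remaining constructions, let $Y_q$ be a connected graph on $q$ vertices with degrees at most 4 and resistances $O(1)$. One can take a cubic expander [6], with a pendant vertex added if $q$ is odd, or a path if $q\le3$. Let $P_L$ be the path on $\{0,\dots,L-1\}$. We call the copies of $Y_q$ in the Cartesian product $P_L\times Y_q$ its *layers*.

**Proposition 4.12.** *For $1\le d<n$, some $G\in\mathcal G(n,d,9d)$ satisfies*
$$\mathcal R(G)=O\Big(\sqrt{n\log n}+\frac{d\log n}{\log(2+d^2\log n/n)}\Big).$$

*Proof.* Put
$$m=\Big\lfloor\frac n{d+1}\Big\rfloor,\quad L=\min\big\{m,\lceil\sqrt{n\log n}\,\rceil\big\},\quad q=\Big\lfloor\frac mL\Big\rfloor,\quad b=\min\Big\{d,\Big\lceil\frac{dL^2}{n\log n}\Big\rceil\Big\},\quad K=\frac db .$$
Since $Lq(d+1)\le n<2Lq(d+1)$, we can split the vertices into cliques with sizes in $[d+1,2(d+1)]$, indexed by the vertices of $P_L\times Y_q$. Mark $d$ ports in each clique. For adjacent cliques in one layer, join the ports completely. For adjacent cliques in consecutive layers, join the ports by a $b$-regular bipartite graph. All degrees lie in $[d,9d]$. Let $i(v)$ be the layer of $v$.

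*Cover time.* A unit flow from any vertex can be spread uniformly over the ports of its clique with energy at most $1/d$. By averaging unit flows in $Y_q$, it can then be spread uniformly over the ports of the layer with energy $O(1/d^2)$. Moving it to the next layer costs $1/(qdb)$. Hence
$$\mathsf R(u,v)\le O(1/d)+\frac{|i(u)-i(v)|}{qdb}.$$
By the Sudakov–Fernique inequality, we may compare $\eta$ with the sum of independent Gaussians of variance $O(1/d)$ and a Gaussian random walk indexed by the layers. This gives $\mathbf E\max\eta=O\big(\sqrt{\log n/d}+\sqrt{L/(qdb)}\big)$. By Theorem 2.1,
$$\mathsf{COV}=O(n\log n+L^2K)=O(n\log n).$$

*Broadcast time.* Start in layer 0 and give $v$ the weight $K^{i(v)}$. A call goes to the next layer with probability at most $1/K$. So the expected total weight of the informed vertices at most triples in each round, and the last layer is reached by round $t$ with probability at most $3^tK^{-(L-1)}$. Together with $\mathsf B\ge\max\{L-1,\log_2n\}$, this gives $\mathsf B=\Omega(L\log2K)$.

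If $d\le\sqrt{n/\log n}$, then $L=\Omega(\sqrt{n\log n})$, and $\mathcal R(G)=O(\sqrt{n\log n})$. Otherwise $L=m=\Theta(n/d)$ and $K\ge\max\{1,\frac12\min\{d,\,d^2\log n/n\}\}$. Then $\log2K=\Omega(\log(2+d^2\log n/n))$, and $\mathcal R(G)$ is bounded by a multiple of the second term. ∎

Theorem 1.2 follows from Theorems 3.2, 4.7 and 4.9 and Propositions 3.3 and 4.12.

**Proposition 4.13.** *For $16d\le D\le n$, some $G\in\mathcal G(n,d,D)$ has $\mathcal R(G)=O(d\sqrt{n/D}\,\log n)$.*

*Proof.* Let $L=\lceil\sqrt{2n/D}\,\rceil\ge2$. Split the vertices into $L^2$ blocks with sizes between $\lfloor D/8\rfloor$ and $\lceil D/2\rceil$. In each block, join $d$ of the vertices to all other vertices of the block, and call one of these $d$ vertices the *hub*. Join the hubs as in $P_L\times Y_L$. All degrees lie in $[d,D]$, and hubs have degree at least $D/16$.

We have $|E|=O(nd)$, and spreading flows over layers as before gives $\mathsf R_{\max}=O(1)$. By Theorem 2.1, $\mathsf{COV}=O(nd\log n)$.

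Start the broadcast at a hub in layer 0. To reach the last layer, it must traverse a simple path of $j=L-1$ edges between hubs, beginning at the start. There are at most $6^j$ such paths. Each is traversed within $t$ rounds with probability at most
$$\binom tj\Big(\frac{16}D\Big)^j\le\Big(\frac{16et}{Dj}\Big)^j .$$
For $t=\lfloor Dj/600\rfloor$ these probabilities sum to less than $1/2$. Hence $\mathsf B=\Omega(DL)=\Omega(\sqrt{nD})$. ∎

Theorem 1.3 follows from Theorems 4.3 and 4.11 and Propositions 4.12 and 4.13.

## 5. Conclusion

For almost regular graphs of any degree, both extremes of $\mathcal R(G)$ are now known up to constant factors. The bound $\mathcal R(G)=\Omega(\delta)$ needs no regularity, and on graphs of linear minimum degree the suggestion of Chandra et al. holds with no logarithmic loss. Theorem 1.2 also shows that such a constant-factor equivalence fails for every degree $d=o(n)$.

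Two points are left open. Theorem 1.3 has a gap of $\log^{5/2}n$, and the extremal graphs for Theorem 1.2 are almost regular rather than exactly regular.

## References

[1] H. Acan, A. Collevecchio, A. Mehrabian, N. Wormald. On the push&pull protocol for rumour spreading. arXiv:1411.0948.

[2] V. L. Alev, N. Anari, L. C. Lau, S. Oveis Gharan. Graph clustering using effective resistance. arXiv:1711.06530.

[3] O. Angel, A. Mehrabian, Y. Peres. The string of diamonds is nearly tight for rumour spreading. arXiv:1704.00874.

[4] M. T. Barlow, J. Ding, A. Nachmias, Y. Peres. The evolution of the cover time. arXiv:1001.0609.

[5] I. Benjamini, Y. Peres. Markov chains indexed by trees. *Annals of Probability* 22, 1994.

[6] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, P. Tiwari. The electrical resistance of a graph captures its commute and cover times. *Computational Complexity* 6, 312–340, 1996.

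[7] C. Cooper, A. Frieze, W. Pegden. On the cover time of dense graphs. arXiv:1810.04772.

[8] J. Ding, J. R. Lee, Y. Peres. Cover times, blanket times, and majorizing measures. *Annals of Mathematics* 175, 2012. arXiv:1004.4371.

[9] H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo, A. Yadin. Existence of phase transition for percolation using the Gaussian free field. *Duke Mathematical Journal* 169, 2020. arXiv:1806.07733.

[10] R. Elsässer, T. Sauerwald. Cover time and broadcast time. *STACS 2009*, 373–384. arXiv:0902.1735.

[11] U. Feige. A tight lower bound on the cover time for random walks on graphs. *Random Structures and Algorithms* 6, 433–438, 1995.

[12] U. Feige, D. Peleg, P. Raghavan, E. Upfal. Randomized broadcast in networks. *Random Structures and Algorithms* 1, 1990.

[13] D. R. Karger, P. N. Klein, R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *Journal of the ACM* 42, 1995.

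[14] T. Lupu. From loop clusters and random interlacements to the free field. *Annals of Probability* 44, 2016.

[15] R. Lyons, R. Pemantle, Y. Peres. Resistance bounds for first-passage percolation and maximum flow. *Journal of Combinatorial Theory, Series A* 86, 1999.

[16] R. Lyons, Y. Peres. *Probability on Trees and Networks.* Cambridge University Press, 2016.
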